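# A short proof that generic hyperbolic triangles have no embedded eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillairet and Judge proved that, with countably many exceptions, a hyperbolic right triangle with one cusp has no nonconstant square-integrable Neumann eigenfunction. We give a short proof. One integration by parts shows that a cusp form on a thin triangle contains two Fourier modes of comparable size. The lower mode carries a fixed fraction of the energy in the vertical direction, and the first variation formula shows that this cannot persist along an eigenvalue branch. The only substantial result we quote is the Rellich–Kato theorem on analytic perturbations.

## 1. Introduction

In the upper half-plane with metric $y^{-2}(dx^2+dy^2)$, consider the geodesic triangles
$$T_t=\{0<x<t,\ y>\sqrt{1-x^2}\},\qquad 0<t<1 .$$

**Theorem 1** (Hillairet–Judge [3]). *For all but at most countably many $t\in(0,1)$, the Neumann Laplacian on $T_t$ has no nonconstant square-integrable eigenfunction.*

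**Corollary 2** ([3]). *The set of $(\theta_1,\theta_2)$ for which the triangle with angles $(\theta_1,\theta_2,0)$ has such an eigenfunction has measure zero and is a countable union of nowhere dense sets.*

**Previous work.** Phillips and Sarnak [9] proposed this family as a model for their conjecture that generic cusped surfaces have few cusp forms [8]. Exceptions do occur: by Selberg's work, $T_{\cos(\pi/n)}$ has infinitely many eigenfunctions for $n=3,4,6$. Judge [4] proved Theorem 1 under an unproved hypothesis on eigenvalue multiplicities.

To my knowledge, the only unconditional proof is the one in [3], a paper of 77 pages that builds on [2]. It compares the Laplacian with a separable model as $t\to0$ and shows that a branch of cusp forms would track one eigenvalue of the model. It then reaches a contradiction by summing the effects of infinitely many eigenvalue crossings, which are estimated by WKB and Airy asymptotics.

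**What is new.** We replace that analysis by the following estimate for a single cusp form on a single triangle. A *cusp form* is an eigenfunction whose horizontal mean vanishes for $y>1$.

**Proposition 3.** *For every $M>0$ there are $c,t_0>0$ with the following property. If $t<t_0$ and $u$ is a cusp form on $T_t$ with eigenvalue $\lambda\le M/t^2$, then*
$$t^2\lambda\ge1\qquad\text{and}\qquad \int_{T_t}|u_y|^2\,dx\,dy\ \ge\ c\int_{T_t}|\nabla u|^2\,dx\,dy .$$

The theorem follows quickly. If it failed, there would be an eigenvalue branch $\lambda(t)$ carrying a cusp form for every $t$. The logarithmic derivative of $E=t^2\lambda$ is $2/t$ times the vertical fraction of the energy, up to a bounded error. So $E$ is bounded as $t\to0$. The second inequality then forces $E\to0$, contradicting the first. No model operator, quasimodes, crossings or special functions are needed.

**What is borrowed.** Following an analytic branch to $t=0$ is the strategy of [3], and Corollary 2 is deduced essentially as it is there. The truncation in Section 4 is due to Lax–Phillips [7] and Colin de Verdière [1]. Lemma 4 is known (see Judge [5]), and we prove it by a standard type of nodal domain argument. We include proofs of all these steps and use no result from [2] or [3].

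## 2. Eigenfunctions are cusp forms

Let $P=\{(\alpha,\beta):-1<\alpha<\beta<1\}$. For $\sigma=(\alpha,\beta)\in P$ put
$$T(\sigma)=\{\alpha<x<\beta,\ y>\sqrt{1-x^2}\},$$
so that $T_t=T(0,t)$. The nonzero angles of $T(\sigma)$ are $\arccos(-\alpha)$ and $\arccos\beta$. They define a diffeomorphism from $P$ onto $\{\theta_1,\theta_2>0,\ \theta_1+\theta_2<\pi\}$.

Gradients and integrals are Euclidean. On $T=T(\sigma)$ set
$$D(u,\phi)=\int_T\nabla u\cdot\nabla\bar\phi,\qquad N(u,\phi)=\int_T y^{-2}u\bar\phi ,$$
and write $D(u)=D(u,u)$, and likewise for other forms. Let $H^1(T)$ be the space of functions with $D(u)+N(u)<\infty$. An *eigenfunction* is a nonzero $u\in H^1(T)$ such that
$$D(u,\phi)=\lambda N(u,\phi)\quad\text{for all }\phi\in H^1(T).\tag{1}$$
For $y>1$, the mean $u_0(y)$ of $u(\cdot,y)$ satisfies $u_0''+\lambda y^{-2}u_0=0$. A cusp form is an eigenfunction with $u_0\equiv0$. It is nonconstant, so its eigenvalue is positive.

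**Lemma 4.** *Every nonconstant eigenfunction on $T$ is a cusp form.*

*Proof.* It suffices to show that $\lambda\ge\frac14$. Indeed, write $u_0=\sqrt y\,F(\log y)$. Then $F\in L^2(0,\infty)$ and $F''+(\lambda-\frac14)F=0$, which forces $F=0$ when $\lambda\ge\frac14$.

We may assume that $u$ is real. It is orthogonal to the constants, so it changes sign. By reflection it is smooth on the union $T^*$ of $T$ and its three open sides.

Some component $U$ of $\{u\ne0\}\subset T^*$ misses a side. For if one component meets all three sides, it contains an embedded tripod with a foot on each. The tripod cuts $T^*$ into three pieces, each of which misses a side, and any other component lies in one of these pieces.

Let $\psi=u1_U\in H^1(T)$. By (1), $D(\psi)=\lambda N(\psi)$. Take geodesic polar coordinates at the vertex opposite the missed side, so that the metric is $dr^2+J(r)^2d\theta^2$ with $J=\sinh r$. If that vertex is the cusp, take $r=-\log y$, $\theta=x$ and $J=e^r$. In both cases $J\le J'$, and $\psi$ vanishes at the outer end of each ray. Hence, on any terminal segment of a ray,
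$$\int\psi^2J\,dr\le\int\psi^2J'\,dr\le-2\int\psi\psi_rJ\,dr\le2\Big(\int\psi^2J\,dr\Big)^{1/2}\Big(\int\psi_r^2J\,dr\Big)^{1/2}.$$
So $\int\psi^2J\,dr\le4\int\psi_r^2J\,dr$ on each ray. Integrating in $\theta$ gives $N(\psi)\le4D(\psi)$. ∎

## 3. Proof of Proposition 3

By taking real and imaginary parts, we may assume that $u$ is real. In this section the positive constants $c,C$, and the constants in $O(\cdot)$, depend only on $M$. We take $t\le\frac12$ small in terms of $M$.

Put $R=1/t$ and $E=t^2\lambda\in(0,M]$. Dilation by $R$ is a hyperbolic isometry and preserves both integrals in the proposition. It maps $T_t$ onto
$$\Omega=\{0<x<1,\ y>R-h(x)\},\qquad h(x)=R-\sqrt{R^2-x^2},$$
and we work on $\Omega$. Note that
$$0\le h\le t,\qquad h(x)=\tfrac12tx^2\,(1+O(t^2)).$$
Thus $\Omega$ consists of the half-strip $y\ge R$ and a thin sliver $S=\Omega\cap\{y<R\}$. Let $V(y)=\lambda/y^2$. Then $V(R)=E$, and $V\le2M$ for $y\ge R-t$.

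Let $e_0=1$ and $e_k(x)=\sqrt2\cos k\pi x$ for $k\ge1$. On the half-strip, (1) gives
$$u=\sum_{k\ge0}u_k(y)e_k(x),\qquad u_k''+p_ku_k=0,\qquad p_k=V-k^2\pi^2 .$$
Here $u_0=0$, and $u_k,u_k'\in L^2(R,\infty)$ because $D(u)<\infty$. Put
$$a_k=u_k(R),\qquad b_k=u_k'(R).$$

### Step 1. Identities for a single mode

Fix $k\ge1$ and let $Q=u_k'^2+p_ku_k^2$. The equation for $u_k$ and the relation $yV'=-2V$ give
$$Q'=V'u_k^2,\qquad (u_ku_k')'=u_k'^2-p_ku_k^2,\qquad (yQ-u_ku_k')'=-2k^2\pi^2u_k^2 .$$
The function $Q$ is nonincreasing and integrable, so $Q\ge0$. At $y=R$ this says
$$(k^2\pi^2-E)\,a_k^2\le b_k^2.\tag{2}$$
Integrate the other two identities, noting that $y(u_k^2+u_k'^2)\to0$ along some sequence $y\to\infty$:
$$\int_R^\infty(u_k'^2-p_ku_k^2)=-a_kb_k,\tag{3}$$
$$2k^2\pi^2\int_R^\infty u_k^2=RQ(R)-a_kb_k\le R(b_k^2+Ma_k^2)-a_kb_k.\tag{4}$$

Suppose now that $k\pi<\sqrt E$. On the interval $R\le y<R\sqrt E/(k\pi)$ we have $p_k>0$ and
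$$(Q/p_k)'=-V'u_k'^2/p_k^2\ge0 .$$
(This is Sonin's classical monotonicity.) Hence $Q\ge a_k^2p_k$ on that interval. The integral of $p_k$ over it is $R(\sqrt E-k\pi)^2$. Since $Q\ge0$ everywhere, (3) yields
$$2\int_R^\infty u_k'^2=\int_R^\infty Q-a_kb_k\ \ge\ R(\sqrt E-k\pi)^2a_k^2-a_kb_k .\tag{5}$$

### Step 2. The sliver and the high modes are negligible

Let $K$ be the least integer with $K\pi\ge\sqrt{2M}$, and define $A,G,W\ge0$ by
$$A^2=\int_0^1u(x,R)^2dx=\sum_ka_k^2,\qquad G^2=\int_S|\nabla u|^2,\qquad W^2=\sum_{k>K}\int_R^\infty(u_k'^2+k^2\pi^2u_k^2).$$
Let $u^\flat(x)=u(x,R-h(x))$ be the trace of $u$ on the bottom side. The vertical segments of $S$ have length at most $t$, so the Cauchy–Schwarz inequality along them gives
$$\|u^\flat-u(\cdot,R)\|_{L^2(0,1)}\le\sqrt t\,G,\qquad \|u\|_{L^2(S)}\le\sqrt t\,A+tG.\tag{6}$$

Let $g$ be smooth on $(0,\infty)$. Apply (1) to $\phi=e_k(x)g(y)$, cut off at large $y$. The half-strip contributes $\int_R^\infty(u_k'g)'=-b_kg(R)$. Therefore
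$$\int_S(\nabla u\cdot\nabla\phi-Vu\phi)=b_k\,g(R)\qquad(k\ge0).\tag{7}$$
Taking $g=1$ and using (6) and $|S|\le t$, we get
$$|b_k|\le C(\sqrt t\,G+tA)\qquad(k\le K).$$

Next apply (1) to $\phi=u$. For $k\le K$ use (3). For $k>K$ use $-p_k\ge\frac12k^2\pi^2$ on $[R,\infty)$. This gives
$$G^2+\tfrac12W^2\le2M\|u\|_{L^2(S)}^2+\sum_{k\le K}a_kb_k\le C\big(tA^2+t^2G^2+\sqrt t\,AG\big).$$
For small $t$ the right side is at most $\frac12G^2+CtA^2$. Hence
$$G^2+W^2\le CtA^2,\qquad |b_k|\le CtA\quad(k\le K).\tag{8}$$
Combining (8) with (4) for $k\le K$, we obtain
$$\int_\Omega u_x^2\le CRA^2.\tag{9}$$

If $A=0$, then $u_x=0$, $G=0$ and $u_0=0$, so $u=0$. We may therefore normalize $A=1$. Since $a_k^2=-2\int_R^\infty u_ku_k'\le\int_R^\infty(u_k'^2+u_k^2)$, we also have
$$\sum_{k>K}a_k^2\le W^2\le Ct.\tag{10}$$

### Step 3. A cusp form contains two modes

Let $g$ solve $g''+Vg=0$ with $g(R)=1$ and $g'(R)=0$. Apply (7) with $k=0$. The right side vanishes because $u$ is a cusp form. The integrand on the left is $u_yg'+ug''=\partial_y(ug')$. We obtain the exact identity
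$$\int_0^1u^\flat(x)\,g'(R-h(x))\,dx=0.\tag{11}$$

On $[R-t,R]$ we have $V=E(1+O(t^2))$ and, by Taylor's formula, $g=1+O(t^2)$. Thus
$$g'(R-h(x))=\int_{R-h(x)}^RVg\,dy=\tfrac12Et\,x^2\,(1+O(t^2)).$$
Divide (11) by $Et/2$ and use (6) and (8):
$$\int_0^1x^2u(x,R)\,dx=O(\sqrt t).$$

The decisive fact is that no cosine coefficient of $x^2$ vanishes:
$$\int_0^1x^2e_k(x)\,dx=\frac{2\sqrt2\,(-1)^k}{k^2\pi^2}\qquad(k\ge1).$$
With (10) and $a_0=0$, it follows that
$$\sum_{k=1}^K\frac{(-1)^ka_k}{k^2}=O(\sqrt t),\qquad\sum_{k=1}^Ka_k^2=1-O(t).$$
By the second relation, $|a_j|\ge(2K)^{-1/2}$ for some $j\le K$. By the first, the other $|a_k|$ with $k\le K$ have sum at least $|a_j|/K^2-C\sqrt t$. So for small $t$ there are two indices
$$1\le\ell<m\le K\qquad\text{with}\qquad|a_\ell|,\ |a_m|\ge c .$$

### Step 4. The lower mode carries vertical energy

Apply (2) to the higher mode $m$. By (8),
$$E\ge m^2\pi^2-Ct^2 .$$
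For small $t$ this gives $\sqrt E\ge\ell\pi+1$, and in particular $E\ge1$. Now apply (5) to the lower mode $\ell$:
$$2\int_\Omega u_y^2\ \ge\ 2\int_R^\infty u_\ell'^2\ \ge\ Ra_\ell^2-Ct\ \ge\ cR .$$
Comparison with (9) proves the proposition. ∎

## 4. Analytic eigenvalue branches

We use the following standard theorem [6, Chapter VII, Theorems 3.9 and 4.2 and Remark 4.22].

**Rellich–Kato theorem.** *Let $\mathcal H\subset\mathcal L$ be Hilbert spaces with dense compact inclusion. Let $s\mapsto\mathfrak q_s$ be a real-analytic family of bounded nonnegative Hermitian forms on $\mathcal H$, defined on an open interval $I$. Suppose that each $(\mathfrak q_s+\|\cdot\|_{\mathcal L}^2)^{1/2}$ is an equivalent norm on $\mathcal H$. Then there are real-analytic maps $E_j:I\to\mathbb R$ and $v_j:I\to\mathcal L$ such that, for every $s$, the $v_j(s)$ form an orthonormal basis of $\mathcal L$ consisting of eigenvectors of $\mathfrak q_s$ with eigenvalues $E_j(s)$. Each eigenvalue has finite multiplicity.*

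The $v_j$ are also analytic with values in $\mathcal H$. Indeed, $v_j=(E_j+1)B_s^{-1}v_j$, where $B_s:\mathcal H\to\mathcal H^*$ is the isomorphism defined by $\mathfrak q_s+\langle\cdot,\cdot\rangle_{\mathcal L}$.

**A fixed domain.** Let $\Sigma=(0,1)\times(1,\infty)$, with coordinates $(\xi,\eta)$. Fix a smooth nonincreasing function $\chi$ with $\chi(1)=1$ and $\chi=0$ on $[2,\infty)$. For $\sigma=(\alpha,\beta)\in P$ and $w=\beta-\alpha$, set
$$x=\alpha+w\xi,\qquad y=\eta-\chi(\eta)\big(1-\sqrt{1-x^2}\big).$$
Since $y_\eta\ge1$, this is a diffeomorphism from $\Sigma$ onto $T(\sigma)$. It satisfies $y=\eta$ for $\eta\ge2$. If $v$ is the pullback of $u$, then
$$q_\sigma(v):=wD(u)=\int_\Sigma\frac{|y_\eta v_\xi-y_\xi v_\eta|^2+w^2|v_\eta|^2}{y_\eta},\qquad n_\sigma(v):=\frac{N(u)}w=\int_\Sigma\frac{y_\eta}{y^2}|v|^2.\tag{12}$$
Equation (1) becomes $q_\sigma(v,\phi)=E\,n_\sigma(v,\phi)$ for all $\phi\in H^1(\Sigma)$, where $E=w^2\lambda$. Here $H^1(\Sigma)$ has squared norm $\int_\Sigma(|\nabla v|^2+\eta^{-2}|v|^2)$, which is equivalent to $q_\sigma+n_\sigma$, locally uniformly in $\sigma$.

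**Truncation.** Write $v_0(\eta)=\int_0^1v\,d\xi$. Let
$$\mathcal H=\{v\in H^1(\Sigma):v_0=0\text{ on }(3,\infty)\},$$
and let $\mathcal L$ be its closure in $L^2(\Sigma,\eta^{-2}d\xi\,d\eta)$. For $v\in\mathcal H$ and $L\ge3$, Poincaré's inequality in $\xi$ gives
$$\int_{\eta>L}\eta^{-2}|v|^2\le(\pi L)^{-2}\int_\Sigma|v_\xi|^2 .$$
Together with Rellich's lemma on rectangles, this shows that the inclusion $\mathcal H\subset\mathcal L$ is compact.

Let $\Pi v=v_0|_{(2,3)}\in L^2(2,3)$. We claim:

$(\ast)$ *The pullbacks of cusp forms are exactly the eigenvectors $v$ of $q_\sigma$ relative to $n_\sigma$ on $\mathcal H$ that satisfy $\Pi v=0$.*

Cusp forms clearly give such eigenvectors. Conversely, let $v$ be such an eigenvector, so that $v_0=0$ on $(2,\infty)$. Choose a smooth $\zeta(\eta)$ equal to $0$ for $\eta\le2$ and to $1$ for $\eta\ge3$. For any $\phi\in H^1(\Sigma)$ we have $\phi-\zeta\phi_0\in\mathcal H$, and $\zeta\phi_0$ is orthogonal to $v$ for both forms. Hence the corresponding $u$ satisfies (1). Its mean vanishes for $y>2$, and therefore for $y>1$ by the differential equation for $u_0$. This proves $(\ast)$.

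**Lemma 5.** *Let $\sigma:I\to P$ be a real-analytic path on an open interval. Suppose that $T(\sigma(s))$ has a cusp form for uncountably many $s$. Then there is an analytic function $E:I\to(0,\infty)$ such that, for every $s\in I$, the triangle $T(\sigma(s))$ has a cusp form with eigenvalue $E(s)/w^2$ whose pullback $v$ satisfies*
$$\frac{\dot E}{E}=\frac{\dot q(v)}{q(v)}-\frac{\dot n(v)}{n(v)}.\tag{13}$$
*Here $q=q_{\sigma(s)}$ and $n=n_{\sigma(s)}$, and dots denote $s$-derivatives with $v$ held fixed.*

*Proof.* The function $\rho_\sigma=\eta\sqrt{y_\eta}/y$ is smooth, positive, and equal to $1$ for $\eta\ge2$. Multiplication by it is an automorphism of $\mathcal H$ and of $\mathcal L$, and $n_\sigma(v)=\|\rho_\sigma v\|_{\mathcal L}^2$. The coefficients in (12), the functions $\rho_\sigma^{\pm1}$ and their gradients extend holomorphically in $\sigma$ near each point of $P$, with bounds uniform on $\Sigma$.

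The Rellich–Kato theorem therefore applies to $\mathfrak q_s(v)=q_{\sigma(s)}(v/\rho_{\sigma(s)})$. Dividing its eigenvectors by $\rho_{\sigma(s)}$, we obtain a complete analytic system of eigenpairs $(E_j,v_j)$ for $q$ relative to $n$ on $\mathcal H$.

For each finite nonempty set $\mathcal J$ of indices, consider the analytic function
$$F_{\mathcal J}(s)=\sum_{i,j\in\mathcal J}(E_i-E_j)^2+\det\big(\langle\Pi v_i,\Pi v_j\rangle\big)_{i,j\in\mathcal J}.$$
Both terms are nonnegative. So $F_{\mathcal J}(s)=0$ exactly when the $E_j(s)$, $j\in\mathcal J$, coincide and the $\Pi v_j(s)$, $j\in\mathcal J$, are linearly dependent. By $(\ast)$, a cusp form exists at $s$ if and only if some $F_{\mathcal J}(s)$ vanishes. There are only countably many sets $\mathcal J$, so one $F_{\mathcal J}$ has uncountably many zeros and hence vanishes identically. Let $E$ be the common value of the $E_j$ for $j\in\mathcal J$.

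Given $s_0\in I$, choose constants $c_j$ so that $v(s)=\sum_{j\in\mathcal J}c_jv_j(s)$ gives a cusp form at $s=s_0$. In particular $E(s_0)>0$. For all $s\in I$ and $\phi\in\mathcal H$ we have $q(v(s),\phi)=E(s)\,n(v(s),\phi)$. Differentiate at $s_0$ and take $\phi=v(s_0)$. The terms containing $\dot v$ cancel, leaving $\dot q(v)=\dot E\,n(v)+E\,\dot n(v)$. This is (13). ∎

## 5. Proofs of the main results

**Proof of Theorem 1.** Suppose that the theorem is false. By Lemma 4, $T_t$ has a cusp form for uncountably many $t$. Apply Lemma 5 to $\sigma(t)=(0,t)$, $0<t<1$. We obtain a function $E(t)$ and, for every $t$, a cusp form $u$ on $T_t$ with eigenvalue $E(t)/t^2$ whose pullback $v$ satisfies (13).

For $0<t\le\frac12$ the change of variables is
$$y=\eta+t^2\gamma,\qquad\gamma=-\frac{\chi(\eta)\,\xi^2}{1+\sqrt{1-t^2\xi^2}} ,$$
and $\gamma$ and its derivatives in $(t,\xi,\eta)$ are bounded. With $\nabla_tv=(v_\xi,tv_\eta)$, formula (12) reads
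$$q(v)=\int_\Sigma\langle\Gamma_t\nabla_tv,\nabla_tv\rangle,\qquad\Gamma_t=\begin{pmatrix}y_\eta&-t\gamma_\xi\\-t\gamma_\xi&(1+t^2\gamma_\xi^2)/y_\eta\end{pmatrix}.$$
We have $\Gamma_t=\mathrm{Id}+O(t)$ and $\dot\Gamma_t=O(1)$. Since $\det\Gamma_t=1$, these matrices are uniformly positive definite. Differentiating in $t$ with $v$ fixed gives
$$\dot q(v)=2t\int_\Sigma|v_\eta|^2+O(q(v)),\qquad\dot n(v)=O(n(v)).$$
Moreover $q(v)=tD(u)$, and
$$\int_{T_t}|u_y|^2=t\int_\Sigma\frac{|v_\eta|^2}{y_\eta}\le t\int_\Sigma|v_\eta|^2 .$$
So (13) yields, with a constant $C_0$ depending only on $\chi$,
$$\frac{d}{dt}\log E\ \ge\ \frac2t\cdot\frac{\int_{T_t}|u_y|^2}{\int_{T_t}|\nabla u|^2}-C_0\qquad(0<t\le\tfrac12).\tag{14}$$

In particular $\frac d{dt}\log E\ge-C_0$, so $E(t)\le M:=e^{C_0}E(\frac12)$ on $(0,\frac12]$. Proposition 3 and (14) now give, for all small $t$,
$$E(t)\ge1\qquad\text{and}\qquad\frac d{dt}\log E\ge\frac{2c}t-C_0 .$$
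Integrating the second inequality shows that $E(t)\to0$ as $t\to0$. This contradicts the first. ∎

**Proof of Corollary 2.** For $M\in\mathbb N$, let $Z_M$ be the set of $\sigma\in P$ for which $T(\sigma)$ has a cusp form with $w^2\lambda\le M$. By Lemma 4, the set in question corresponds to $Z=\bigcup_MZ_M$.

Each $Z_M$ is closed in $P$. To see this, let $\sigma_i\in Z_M$ tend to $\sigma\in P$, and normalize the corresponding pullbacks by $n_{\sigma_i}(v_i)=1$. They are bounded in $\mathcal H$. Along a subsequence the eigenvalues converge, and $v_i\to v$ weakly in $\mathcal H$ and strongly in $\mathcal L$. The normalization, the eigenvalue equation and the condition $\Pi v_i=0$ all pass to the limit. So $\sigma\in Z_M$ by $(\ast)$.

By Theorem 1 there is a point $\sigma_*\in P\setminus Z$. Every line through $\sigma_*$ meets the convex set $P$ in an open interval. By Lemma 5, this interval contains at most countably many points of $Z$. Fubini's theorem in polar coordinates about $\sigma_*$ shows that the Borel set $Z$ has measure zero. Each $Z_M$ is closed and has measure zero, so it is nowhere dense. ∎
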